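# A path and a lasso: a short proof of the characterization theorem for S5-modalized ALC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild and Schröder proved that S5-modalized $\mathcal{ALC}$ with local roles is the bisimulation-invariant fragment of S5 first-order logic, over finite and over arbitrary interpretations, with an exponential bound on rank. We give a short, self-contained proof. Its only model construction is the product with a fixed finite graph, consisting of a path and a lasso. It needs no games, Gaifman locality or tree unravellings, and it treats the finite and unrestricted cases identically. It also gives the optimal rank bound in terms of quantifier depth.

## 1. The theorem

Fix a signature of concept names $A$ and role names $r$. An *interpretation* $I$ consists of nonempty sets $W$ of worlds and $\Delta$ of individuals, together with sets $A^w\subseteq\Delta$ and $r^w\subseteq\Delta^2$ for each $w\in W$. It is *finite* if $W$ and $\Delta$ are finite. A *point* is a triple $(I,w,d)$ with $w\in W$ and $d\in\Delta$.

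*Formulas* of $S5_{FOL}$ are built from the atoms $A(x)$, $r(x,y)$ and $x=y$ using $\neg$, $\wedge$, $\exists x$ and $\Box$. Atoms are evaluated in the current world, $\exists x$ ranges over $\Delta$, and $\Box$ means "in all worlds".

*Concepts* of $S5^{loc}_{\mathcal{ALC}}$ are given by
$$C::=\top\mid A\mid\neg C\mid C\sqcap C\mid\exists r.C\mid\Box C .$$
The concept $\exists r.C$ holds at $(I,w,d)$ if $C$ holds at some $(I,w,e)$ with $(d,e)\in r^w$. The concept $\Box C$ holds there if $C$ holds at $(I,v,d)$ for all $v\in W$. We write $\Diamond$ for $\neg\Box\neg$ and identify a concept with its standard translation, a formula in one free variable.

The *rank* of a formula or concept is its nesting depth of $\exists$ and $\Box$ together. The *quantifier depth* of a formula counts only $\exists$, so it is at most the rank.

A *bisimulation* between $I$ and $J$ is a relation $Z$ between their points such that, whenever $(I,w,d)\,Z\,(J,v,e)$, the following conditions hold, as do their mirror images with $I$ and $J$ exchanged.

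- **Names.** The two points satisfy the same concept names.
- **Worlds.** For each world $w'$ of $I$ there is a world $v'$ of $J$ with $(I,w',d)\,Z\,(J,v',e)$.
- **Roles.** For each role name $r$ and each $(d,d')\in r^w$ in $I$ there is $(e,e')\in r^v$ in $J$ with $(I,w,d')\,Z\,(J,v,e')$.

We write $\approx$ for "related by some bisimulation". Concepts are $\approx$-invariant by the usual induction. The characterization theorem is the converse.

> **Theorem.** Let $\mathcal K$ be the class of all interpretations or the class of all finite interpretations. Let $\varphi(x)$ be a formula of quantifier depth $q$ that is $\approx$-invariant over $\mathcal K$. Then $\varphi$ is equivalent over $\mathcal K$ to a concept of rank at most $2^{q+1}-1$.

## 2. Previous work and what is new

For basic modal logic, the characterization is due to van Benthem [2], and over finite structures to Rosen [3]. The simplest proof I know that covers both cases is Otto's [4], which also gives the optimal modal depth $2^q-1$. It pads two structures with disjoint copies, proves locality by an Ehrenfeucht–Fraïssé game, and then unravels into trees. Abramsky and Marsden [5] isolate its game argument as the Workspace Lemma. Otto has a recent survey of the area [6], of which I have seen only an excerpt.

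The theorem above is due to Wild and Schröder [1, Theorem 4.1], with the bound $2\cdot3^n+1$ for $\varphi$ of rank $n\ge q$. I know of no other proof of it. They follow Otto's plan and use:

- a Gaifman distance adapted to two dimensions;
- a bisimulation game, an alternating variant, and a comparison of the two;
- a modal Ehrenfeucht–Fraïssé game on padded structures, won by maintaining isomorphisms between shrinking neighbourhoods;
- tree unravellings, replaced by partial unravellings in the finite case;
- normal forms.

**What is new.** Of these ingredients, the proof below keeps only normal forms. The rest is replaced by one product and one induction on formulas (Lemma 2), which tracks just an interval of integers. The same simplification applies to Otto's proof in the one-dimensional case. The proof invokes no outside results.

Section 4 shows that the improved bound is optimal. It also settles two points left open in [1]: the characterization within two-sorted first-order logic over finite interpretations, and the case of modalized roles.

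**Borrowed ideas.** Passing to well-chosen bisimilar structures is the strategy of [3, 4], and Otto uses products to build bisimilar covers in [7]. Halving an interval is the classical argument for linear orders [8, Chapter 3]. Exchanging two similar regions is familiar from locality proofs such as [9]. Lemma 3 is a Hennessy–Milner argument [10] with a variant of Fine's normal forms [11].

## 3. The proof

We may assume that the signature consists of the finitely many names in $\varphi$. Invariance passes to this smaller signature, because interpreting all other names as empty preserves bisimulations. The resulting equivalence passes back, because neither side mentions the other names.

Put $N=2^q$. Let $G$ be the directed graph formed by a path and a disjoint lasso:
$$
\begin{array}{l}
a_N\to a_{N-1}\to\cdots\to a_1\\[2pt]
b_N\to b_{N-1}\to\cdots\to b_1\to b_0\circlearrowleft
\end{array}
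$$
Thus $a_1$ has no successor and $b_0$ has a loop.

For an interpretation $I$, let $I^*$ have the same worlds and the domain $\Delta\times G$, with
$$
\begin{aligned}
(d,g)\in A^w&\iff d\in A^w,\\
\big((d,g),(e,h)\big)\in r^w&\iff (d,e)\in r^w\text{ and }g\to h .
\end{aligned}\tag{1}
$$
If $I$ is in $\mathcal K$, then so is $I^*$.

The proof has three steps. On the lasso, $I^*$ is bisimilar to $I$. The formula $\varphi$ cannot tell the start of the lasso from the start of the path. On the path, finitely many concepts determine a point up to bisimilarity.

### The lasso

**Lemma 1.** $(I,w,d)\approx(I^*,w,(d,b_N))$.

*Proof.* Relate $(I,w,d)$ to $(I^*,w,(d,b_i))$ for all $w,d,i$. Names agree by (1), and a change of world is matched by the same change. Each $b_i$ has exactly one successor $b_j$. So in each world the $r$-successors of $(d,b_i)$ are exactly the pairs $(e,b_j)$ with $e$ an $r$-successor of $d$. ∎

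### From the lasso to the path

Say that $(d,a_i)$ and $(d,b_i)$ have *level* $i$. For an integer $t\ge0$, let $\sigma_t$ be the permutation of $\Delta\times G$ that exchanges $(d,a_i)$ with $(d,b_i)$ whenever $i>t$ and fixes everything else. It preserves levels and is its own inverse.

**Lemma 2.** Let $\psi$ have quantifier depth at most $k$. Let $\eta$ be a partial assignment in $I^*$, defined on at least the free variables of $\psi$, none of whose values has level in $[t,t+2^k)$. Then for every world $w$,
$$I^*,w,\eta\models\psi\iff I^*,w,\sigma_t\circ\eta\models\psi .$$

*Proof.* We use induction on $\psi$, for all $k,t,\eta,w$ at once.

The atoms $x=y$ and $A(x)$ are unaffected, since $\sigma_t$ is injective and preserves first coordinates. For $r(x,y)$, neither value has level $t$, so there are three cases.

- Both levels are below $t$. Then both values are fixed.
- Both levels are above $t$. The part of $G$ above level $t$ consists of two identical disjoint paths, and exchanging them preserves edges and non-edges.
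- One level is below $t$ and the other is above. Then they differ by at least $2$, so the atom is false on both sides.

The cases $\neg$, $\wedge$ and $\Box$ follow directly from the induction hypothesis.

Let $\psi=\exists y.\chi$, so that $k\ge1$, and suppose $I^*,w,\eta[y\mapsto u]\models\chi$. One of the two halves of $[t,t+2^k)$ does not contain the level of $u$. Call it $[s,s+2^{k-1})$. The induction hypothesis for this half gives
$$I^*,w,(\sigma_s\circ\eta)[y\mapsto\sigma_s(u)]\models\chi .$$
The maps $\sigma_s$ and $\sigma_t$ differ only at levels in $(t,s]$, where $\eta$ has no values. Hence $\sigma_s\circ\eta=\sigma_t\circ\eta$, and so $I^*,w,\sigma_t\circ\eta\models\psi$. For the converse, apply this implication to $\sigma_t\circ\eta$ in place of $\eta$. ∎

### The path

For a finite set $\Gamma$ of concepts, a *$\Gamma$-type* is a conjunction that chooses one of $C$ and $\neg C$ for each $C\in\Gamma$. There are finitely many $\Gamma$-types, and each point satisfies exactly one. Two points have the same $\Gamma$-type exactly when they agree on all concepts in $\Gamma$.

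Let $P_1$ be the set of concept names, and for $i\ge1$ define
$$
\begin{aligned}
Q_i&=P_i\cup\{\Diamond\tau:\tau\text{ a $P_i$-type}\},\\
P_{i+1}&=P_1\cup\{\exists r.\tau: r\text{ a role name},\ \tau\text{ a $Q_i$-type}\}.
\end{aligned}
$$
By induction, $Q_i$ is finite and its members have rank at most $2i-1$.

**Lemma 3.** If $(I,w,d)$ and $(J,v,e)$ agree on $Q_N$, then $(I^*,w,(d,a_N))\approx(J^*,v,(e,a_N))$.

*Proof.* For $1\le i\le N$, relate $(I^*,w,(d,a_i))$ to $(J^*,v,(e,a_i))$ whenever $(I,w,d)$ and $(J,v,e)$ agree on $Q_i$. We check the three conditions; their mirror images follow by symmetry.

*Names.* These agree because $P_1\subseteq Q_i$.

*Worlds.* Given $w'$, let $\tau$ be the $P_i$-type of $(I,w',d)$. The concept $\Diamond\tau\in Q_i$ holds at $(I,w,d)$, hence at $(J,v,e)$. So some $(J,v',e)$ agrees with $(I,w',d)$ on $P_i$. These two points also agree on the remaining members of $Q_i$, which begin with $\Diamond$ and therefore do not depend on the world.

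*Roles.* An $r$-successor of $(d,a_i)$ in world $w$ has the form $(d',a_{i-1})$, with $i>1$ and $(d,d')\in r^w$. Let $\tau$ be the $Q_{i-1}$-type of $(I,w,d')$. The concept $\exists r.\tau\in Q_i$ holds at $(I,w,d)$, hence at $(J,v,e)$. So there is $(e,e')\in r^v$ such that $(J,v,e')$ has type $\tau$. Then $(e',a_{i-1})$ is the required successor of $(e,a_i)$. ∎

### Proof of the Theorem

For every point $(I,w,d)$ with $I\in\mathcal K$,
$$
I,w,d\models\varphi
\iff I^*,w,(d,b_N)\models\varphi
\iff I^*,w,(d,a_N)\models\varphi .
$$
The first equivalence follows from Lemma 1 and invariance. The second is Lemma 2 with $t=0$ and $k=q$, which applies because $N\notin[0,2^q)$.

By Lemma 3 and invariance, the last statement depends only on the $Q_N$-type of $(I,w,d)$. So over $\mathcal K$, the formula $\varphi$ is equivalent to the disjunction of the $Q_N$-types of those points in $\mathcal K$ that satisfy it. This disjunction is finite (it is $\neg\top$ if empty) and has rank at most $2N-1=2^{q+1}-1$. ∎

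## 4. Complements

Nothing in this section is needed for the Theorem.

### The bound is optimal

**Proposition.** For every $q$ there is an $\approx$-invariant formula of quantifier depth $q$ that is not equivalent, even over finite interpretations, to any concept of rank less than $2^{q+1}-1$.

*Proof.* Use the standard doubling formulas, renaming bound variables as needed:
$$
\begin{aligned}
\pi_0(x,y)&=\Diamond r(x,y),&\pi_{k+1}(x,y)&=\exists z.\,(\pi_k(x,z)\wedge\pi_k(z,y)),\\
\varphi_0(x)&=\Diamond A(x),&\varphi_{k+1}(x)&=\exists y.\,(\pi_k(x,y)\wedge\varphi_k(y)).
\end{aligned}
$$
Put $\ell=2^q-1$. The formula $\varphi_q$ has quantifier depth $q$. It is equivalent to the concept $(\Diamond\exists r.)^{\ell}\,\Diamond A$, so it is invariant.

Take worlds $\{0,1\}$ and individuals $\{0,\dots,\ell\}$. Let $r^w$ consist of the pairs $(i,i+1)$ with $i<\ell$ and $w\equiv i+1\pmod 2$. Give $(w,i)$ the *position* $2i$ if $w\equiv i\pmod 2$, and $2i+1$ otherwise.

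A change of world or a role step changes the position by at most one. So the truth of a concept of rank $m$ at position $0$ depends on $A$ only at positions up to $m$. But $\varphi_q$ is false at position $0$ if $A$ holds nowhere, and true there if $A$ holds exactly at position $2\ell+1$. An equivalent concept therefore has rank at least $2\ell+1=2^{q+1}-1$. ∎

### Two-sorted first-order logic

Consider first-order logic with variables for both individuals and worlds, and with atoms $A(x,v)$, $r(x,y,v)$, $x=y$ and $v=v'$. Using a theorem of Sturm and Wolter [12], Wild and Schröder characterize concepts within this logic over unrestricted interpretations. They leave the finite case open.

**Corollary 1.** The Theorem holds, for both classes $\mathcal K$, for two-sorted formulas $\varphi(x,v)$. Here $q$ counts only nested quantifiers over individuals.

*Proof.* Only Lemma 2 depends on the syntax of formulas. In that lemma, replace $w$ by an assignment to the world variables, the same on both sides. The new atom $v=v'$ is unaffected by $\sigma_t$. The case of a world quantifier follows directly from the induction hypothesis, as did the case of $\Box$. ∎

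### Modalized roles

Full $S5_{\mathcal{ALC}}$ also allows restrictions along the roles $\Box r$ and $\Diamond r$, interpreted in every world as $\bigcap_w r^w$ and $\bigcup_w r^w$. The conclusion of [1] asks for a characterization of this logic.

Call a bisimulation *strong* if it satisfies the role conditions for these roles too. Concepts of the full logic translate into $S5_{FOL}$, and they are invariant under strong bisimulations by the usual induction.

**Corollary 2.** The Theorem and Corollary 1 hold with strong bisimulations in place of bisimulations and with concepts of full $S5_{\mathcal{ALC}}$.

*Proof.* The condition $g\to h$ does not depend on the world, and $W$ is nonempty. So (1) remains true with $\Box r$ or $\Diamond r$ in place of $r$. Let $r$ range over all three kinds of role in Lemma 1, in the definition of $P_{i+1}$, and in Lemma 3. The rest of the proof is unchanged. ∎

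### The classical theorem

Since $I^*$ has the same worlds as $I$, the proof also works within the class of one-world interpretations, finite or arbitrary. These are ordinary Kripke structures. The world modality can then be deleted, leaving at most $N-1$ nested role restrictions. This gives the van Benthem–Rosen theorem with Otto's optimal bound $2^q-1$.
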